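\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{res}[theorem]{Result}
\numberwithin{equation}{section}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Pen}{\mathsf{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{On completely regular codes of strength zero\\ in Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a completely regular code of strength zero and covering radius at least $2$
in a Grassmann graph $J_q(n,k)$ consists of the $k$-subspaces that meet a fixed subspace
in the largest, or in the smallest, possible dimension. This holds for all $q$, $n$ and $k$,
and it is the $q$-analogue of a theorem of Meyerowitz on Johnson graphs.
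The remaining codes of strength zero, those of covering radius $1$, are the Cameron-Liebler
classes, which are conjectured to be trivial for $n\geq 5$. This was known for $q\leq 5$.
By combining two modular equalities, we prove it for $q=7$ and $q=8$, and also for
$\max\{k,n-k\}\geq 4$ whenever $q^2+q+1$ is a prime.
\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $n$ over $\mathbb{F}_q$. Its subspaces of dimension
$1$, $2$, $3$ and $4$ are called points, lines, planes and solids, and
$[d]:=(q^d-1)/(q-1)$ is the number of points in a $d$-subspace.
The {\bf Grassmann graph} $J_q(n,k)$ has the $k$-subspaces of $V$ as vertices, two of them being
adjacent if they meet in dimension $k-1$. We always assume $2\leq k\leq n-2$, as otherwise
the graph is complete.

A {\bf code} is a non-empty proper set $C$ of vertices. Let $C_i$ be the set of vertices
at distance $i$ from $C$. The largest $i$ with $C_i\neq\emptyset$ is the {\bf covering radius}
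$\rho$ of $C$. The code is {\bf completely regular} \cite{D73,N} if the number of neighbours
in $C_j$ of a vertex of $C_i$ depends only on $i$ and $j$. It has {\bf strength zero} if it is
not a $1$-design, i.e., if some two points lie in different numbers of members of $C$.

Meyerowitz \cite{Mey92,Mey03} determined the completely regular codes of strength zero in the
Hamming and Johnson graphs. In a Johnson graph, such a code consists of all $k$-sets that contain,
or are contained in, a fixed set. Martin \cite{Mar} went on to study strength one; see
\cite[Section~12.4]{DKT} for a survey. In the Grassmann graphs, the corresponding problem has
been studied mainly for $\rho=1$, as we recall below. For arbitrary $\rho$,
Tanaka \cite{T} classified the codes whose width and dual width add up to the diameter,
which form a special class of completely regular codes of strength zero \cite{BGKM}.
Further results and questions on completely regular codes in Grassmann graphs
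can be found in \cite{Mog,MV}.

The natural examples are the following. Let $U$ be a subspace of dimension $u$, $0<u<n$.
The orbits of its stabilizer on the vertices are distinguished by $\dim(X\cap U)$, and this number
changes by at most one along an edge. Hence the sets $C^{\max}(U)$ and $C^{\min}(U)$
of vertices $X$ for which $\dim(X\cap U)$ is largest, respectively smallest, are completely
regular codes. They have strength zero and covering radius $\min\{k,n-k,u,n-u\}$.
Our main result is that there are no other examples with $\rho\geq 2$.

\begin{theorem}\label{theo-main}
Let $C$ be a completely regular code of strength zero and covering radius at least $2$
in $J_q(n,k)$. Then $C=C^{\max}(U)$ or $C=C^{\min}(U)$ for some subspace $U$ of $V$.
\end{theorem}

A completely regular code whose covering radius equals the diameter $\min\{k,n-k\}$ has all
eigenvalues of the graph among those of its quotient matrix, and so has strength zero.
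Thus Theorem \ref{theo-main} also classifies these codes.

A {\bf weight function} is a real function $\mu$ on the points, and the weight $\mu(X)$ of a
subspace $X$ is the sum of the weights of its points. A set of vertices is a
{\bf Cameron-Liebler class} if its characteristic function has the form $X\mapsto\mu(X)$.
Apart from the empty set and its complement, these are precisely the completely regular codes
of strength zero with $\rho=1$. Let $f_P$ and $f_H$ be the characteristic functions of the sets
of vertices on a point $P$ and in a hyperplane $H$. A class is {\bf trivial} if it or its complement
has characteristic function $0$, $f_P$, $f_H$, or $f_P+f_H$ with $P\not\subset H$.

These classes go back to Cameron and Liebler \cite{CL}. Non-trivial ones exist for $n=4$
\cite{BD,Dr}, and it is conjectured that there are none for $n\geq 5$, see \cite[Section~4]{FI}.
The conjecture has been proved for $q\leq 5$, by Drudge \cite{Dr}, Gavrilyuk and Mogilnykh \cite{GMo},
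Gavrilyuk and Matkin \cite{GMa,Mat}, and Filmus and Ihringer \cite{FI}.
Ihringer \cite{I} proved it for every $q$ and $n\geq n_0(q)$, where $n_0(q)$ comes from Ramsey theory
and is of tower type; see \cite{F,FI26} for recent accounts. We add the following cases.

\begin{theorem}\label{theo-CL}
Every Cameron-Liebler class of $J_q(n,k)$ is trivial if
\begin{enumerate}
\item[\rm (a)] $q\in\{7,8\}$ and $n\geq 5$, or
\item[\rm (b)] $q^2+q+1$ is a prime and $\max\{k,n-k\}\geq 4$.
\end{enumerate}
\end{theorem}

Part (b) applies, for instance, to $q=17,27,41,59,71,89,101$. Together with the results just quoted,
the two theorems determine all completely regular codes of strength zero in $J_q(n,k)$
when $q\leq 8$ and $n\geq 5$, when $q^2+q+1$ is a prime and $n\geq 7$, and for every $q$ when
$n\geq n_0(q)$. No computer is needed in the proofs.

Both proofs count weights along pencils of subspaces. For Theorem \ref{theo-main}, a double count
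in the neighbourhood of a vertex produces a point set of $\PG(3,q)$ that meets every line in
$0$, $t$ or $q+1$ points, and a divisibility argument forces $t\in\{1,q\}$.
For Theorem \ref{theo-CL}, the following result of Filmus
\cite[Lemma~4.2, Corollary~4.3]{F} (see also \cite{Dr,FI}) reduces the problem to $k=2$ and $n\in\{5,6\}$.

\begin{res}\label{res-red}
If all Cameron-Liebler classes of $J_q(m,2)$, $m\geq 4$, are trivial, then so are those of
$J_q(n,k)$ whenever $\max\{k,n-k\}\geq m-2$.
\end{res}

Following a technique of \cite{GM,GMo}, we then compute a sum of squares in two ways and read the
outcome as a congruence. In a $5$-subspace this gives a congruence modulo $q^2+q+1$.
In a solid we use the modular equality of Gavrilyuk and Metsch \cite[Theorem~1.1]{GM}.
Here the parameter of a class of lines of $\PG(3,q)$ is the number of its lines in a spread,
that is, the weight of the whole space.

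\begin{res}\label{res-GM}
Let $\LL$ be a Cameron-Liebler class of lines of $\PG(3,q)$ with parameter $x$. If a plane contains
exactly $w$ lines of $\LL$, then
\[
\binom{x}{2}+w(w-x)\equiv 0 \pmod{q+1}.
\]
\end{res}

The conjecture for $\rho=1$ is not settled here in general. The first case not covered is $J_9(5,2)$.

\section{The proof of Theorem \ref{theo-main}}

Two standard facts will be needed, see \cite{D76} and \cite[Section~9.3]{BCN}.

\begin{res}\label{res-std}
\begin{enumerate}
\item[\rm (a)] The functions $X\mapsto\mu(X)$ on the vertices of $J_q(n,k)$ form the sum of the space of
constants and the eigenspace of the second largest eigenvalue.
\item[\rm (b)] A weight function on a space of dimension at least $2$ is determined by the weights
of the hyperplanes of that space.
\end{enumerate}
\end{res}

For subspaces $Y\subset W$ with $\dim W=\dim Y+2$, the {\bf pencil} $\Pen(Y,W)$ consists of the $q+1$
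subspaces strictly between them. Every weight function satisfies
\begin{equation}\label{eq-pencil}
\sum_{X\in\Pen(Y,W)}\mu(X)=q\mu(Y)+\mu(W),
\end{equation}
and we call this number the weight of the pencil. We write $\one_U$ for the characteristic
function of a set $U$.

The first lemma is well known (cf.\ \cite{Mar,Mey03}); we include the short proof.

\begin{lemma}\label{lemma-weight}
Let $C$ be a completely regular code of strength zero. There are a weight function $\mu$ and numbers
$F_0>F_1>\dots>F_\rho$ such that $\mu(X)=F_i$ for all $X\in C_i$.
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix, $\lambda_0>\lambda_1$ its two largest eigenvalues, and $F$ the
orthogonal projection of $\one_C$ onto the $\lambda_1$-eigenspace. This eigenspace contains
$f_P-f_Q$ for all points $P,Q$, so $F\neq 0$ as $C$ has strength zero.
The space $\mathcal{F}$ of functions constant on each $C_i$ is $A$-invariant, and the projection
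is a polynomial in $A$. Hence $F$ takes a constant value $F_i$ on $C_i$.

Let a vertex of $C_i$ have $c_i$ neighbours in $C_{i-1}$ and $b_i$ in $C_{i+1}$. Put
$\delta_i:=F_i-F_{i+1}$ for $0\leq i<\rho$, and $\delta_{-1}=\delta_\rho=0$. From $AF=\lambda_1F$ we get
\[
(\lambda_1-\lambda_0)\delta_i=c_i\delta_{i-1}-(b_i+c_{i+1})\delta_i+b_{i+1}\delta_{i+1}
\qquad(0\leq i<\rho).
\]
The tridiagonal matrix on the right represents $A-\lambda_0I$ on $\mathcal{F}$ modulo the constants,
so $\lambda_1-\lambda_0$ is its largest eigenvalue. The entries next to its diagonal are positive.
By the Perron-Frobenius theorem, the $\delta_i$ are non-zero and of the same sign.
Now apply Result \ref{res-std}(a) to $F$ or $-F$.
\end{proof}

For the rest of this section, let $C$ be as in Theorem \ref{theo-main} and $\mu$ as in
Lemma \ref{lemma-weight}. Adding a constant to $\mu$, we may assume $F_1=0$. Call a vertex
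{\bf positive}, {\bf zero} or {\bf negative} according to the sign of its weight. Since $\rho\geq 2$,
there are positive numbers $\alpha,\beta,\gamma^+,\gamma^-$ such that the following hold.
\begin{enumerate}
\item[$(*)$] No positive vertex is adjacent to a negative one.
\item[$(**)$] Every zero vertex has exactly $\gamma^+$ positive neighbours, all of weight $\alpha$,
and exactly $\gamma^-$ negative neighbours, all of weight $-\beta$.
\end{enumerate}
We use only these two properties and the existence of a zero vertex, so we are free to replace
$\mu$ by $-\mu$.

A subspace of dimension $k-1$ or $k+1$ is called positive (negative) if it is incident with a positive
(negative) vertex. The vertices incident with it are pairwise adjacent, so by $(*)$ it cannot be both.

\begin{lemma}\label{lemma-local}
For every zero vertex $X$ there are numbers $a=a(X)>0$ and $b=b(X)>0$ with the following properties.
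\begin{enumerate}
\item[\rm (a)] Every hyperplane $Y$ of $X$ is either positive with $q\mu(Y)=a$, or negative with
$q\mu(Y)=-b$. Both kinds occur.
\item[\rm (b)] Every $(k+1)$-subspace $W$ on $X$ is either positive with $\mu(W)=b$, or negative with
$\mu(W)=-a$.
\item[\rm (c)] For zero vertices $X,X'$, one has $a(X)=a(X')$ if and only if $b(X)=b(X')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a positive neighbour $X_+$ and a negative neighbour $X_-$ of $X$. Put
$Y_\pm:=X\cap X_\pm$, $W_\pm:=X+X_\pm$, $a:=q\mu(Y_+)$ and $b:=-q\mu(Y_-)$.

A pencil $\Pen(Y,W)$ containing $X$ consists of zero vertices unless $Y$ and $W$ are both positive
or both negative. Apply Eq.~(\ref{eq-pencil}) with $Y=Y_\pm$. It shows that $\mu(W)=-a$ if $W$ is
not positive, and $\mu(W)=b$ if $W$ is not negative. Now apply it with $W=W_\pm$. It shows that
$q\mu(Y)=-b$ if $Y$ is not positive, and $q\mu(Y)=a$ if $Y$ is not negative.
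The pencil $\Pen(Y_+,W_+)$ has positive weight, so $a+b>0$. Hence every $Y$ and every $W$ is
positive or negative.

Let $r$ of the $[k]$ subspaces $Y$, and $s$ of the $[n-k]$ subspaces $W$, be positive.
As $\mu(X)=0$, we have $\sum_Y\mu(Y)=0$ and $\sum_W\mu(W)=\mu(V)$, that is,
\[
r(a+b)=[k]b,\qquad s(a+b)=[n-k]a+\mu(V).
\]
Since $0<r<[k]$, the first equation gives $a,b>0$. This proves (a) and (b).

Every neighbour of $X$ lies in exactly one pencil containing $X$. Adding up the weights of the
positive neighbours, and then those of the negative ones, we obtain
\begin{align*}
\gamma^+\alpha&=rs(a+b)=[k]\big([n-k]a+\mu(V)\big)\frac{b}{a+b},\\
\gamma^-\beta&=([k]-r)([n-k]-s)(a+b)=[k]\big([n-k]b-\mu(V)\big)\frac{a}{a+b}.
\end{align*}
The left-hand sides are non-zero and independent of $X$. By the first equation $a$ determines
$b/(a+b)$, and hence $b$. By the second one $b$ determines $a$. This proves (c).
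\end{proof}

The count at the end of the next proof is the classical divisibility condition for maximal arcs
\cite{Bar}.

\begin{lemma}\label{lemma-solid}
After replacing $\mu$ by $-\mu$ if necessary, every zero vertex $X$ satisfies the following.
\begin{enumerate}
\item[\rm (a)] $a(X)+b(X)=\alpha=q\beta$.
\item[\rm (b)] There is a subspace $Z$ with $0\neq Z\subsetneq X$ such that the positive hyperplanes of $X$
are exactly those containing $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y_+$ be any positive and $Y_-$ any negative hyperplane of $X$, and put $R:=Y_+\cap Y_-$.
Choose a positive vertex $X_+\supset Y_+$ and a negative vertex $X_-\supset Y_-$. They are not
adjacent, so $X_+\cap X_-=R$. The subspaces between $R$ and $X_++X_-$ form a projective
space $\Sigma\cong\PG(3,q)$, whose points have dimension $k-1$ and whose lines are vertices.
Until the end of the next two paragraphs, points, lines and planes are those of $\Sigma$.

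The lines $X_+$ and $X_-$ are skew. Every point lies on a line meeting both, and such a line is zero
by $(*)$. So every point is positive or negative, by Lemma \ref{lemma-local}(a).
Any line joining a positive point to a negative point is zero. By Lemma \ref{lemma-local}(c), it follows
that all positive points have the same weight $a/q$ and all negative points have the same weight $-b/q$,
where $a=a(X)$ and $b=b(X)$. If a line $L$ has $j$ positive points, then Eq.~(\ref{eq-pencil})
for $\Pen(R,L)$ reads
\[
j(a+b)-(q+1)b=q^2\mu(R)+q\mu(L).
\]
Thus all zero lines have the same number $t$ of positive points as $X$, and $1\leq t\leq q$.
Comparing $X$ with $X_+$, where $j=q+1$, and with $X_-$, where $j=0$, we find
\begin{equation}\label{eq-t}
(q+1-t)(a+b)=q\alpha,\qquad t(a+b)=q\beta.
\end{equation}

Take a plane on $X_-$. It meets $X_+$, so it contains a positive point. Each of its lines meets $X_-$,
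and hence has $0$ or $t$ positive points. Counting along the lines through a positive point, the plane has
$1+(q+1)(t-1)$ positive points. Counting along the lines through a point of $X_-$, this number is
a multiple of $t$. Therefore $t$ divides $q$. By symmetry, so does $q+1-t$. These two numbers are powers of
the characteristic and their sum is $q+1$, so one of them is $1$.

By Eq.~(\ref{eq-t}), $t$ is determined by $\alpha/\beta$, and so is independent of $X$, $Y_+$ and $Y_-$.
Changing the sign of $\mu$ exchanges $t$ and $q+1-t$, so we may assume $t=1$. Then Eq.~(\ref{eq-t})
gives (a). Moreover, a pencil of hyperplanes of $X$ with two positive members has no negative member.
Hence the positive hyperplanes form a subspace of the dual space of $X$. It is non-empty and proper by
Lemma \ref{lemma-local}(a), and (b) follows.
\end{proof}

From now on, the sign of $\mu$ is chosen as in Lemma \ref{lemma-solid}.

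\begin{lemma}\label{lemma-W}
Let $X$ and $Z$ be as in Lemma \ref{lemma-solid}, and $d:=\dim Z$. Every $(k+1)$-subspace
$W$ on $X$ has a subspace $Z_W\supseteq Z$ of dimension $d$ or $d+1$ such that
\begin{equation}\label{eq-W}
\mu=\frac{\alpha}{q^d}\Big(\one_{Z_W}-\frac{[d]}{[k]}\Big)\quad\text{on the points of }W.
\end{equation}
\end{lemma}
\begin{proof}
By Result \ref{res-std}(b), it suffices to choose $Z_W$ so that every hyperplane $X'$ of $W$ has weight
$\alpha q^{-d}\big([\dim(X'\cap Z_W)]-[d]\big)$.

Suppose that $W$ is negative, and let $Y$ be a hyperplane of $X$. If $Z\subseteq Y$, then $\Pen(Y,W)$
consists of zero vertices. Otherwise this pencil has weight $-(a+b)=-q\beta$, so its $q$ members other
than $X$ all have weight $-\beta=-\alpha/q$. Thus $\mu(X')=0$ if $Z\subseteq X'$, and
$\mu(X')=-\alpha/q$ otherwise. So $Z_W:=Z$ has the required property.

Suppose that $W$ is positive, so that its hyperplanes have weight $0$ or $\alpha$. If a pencil of
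hyperplanes of $W$ contains a positive and a zero vertex, then it has weight $\alpha$, by Lemmas
\ref{lemma-local} and \ref{lemma-solid}(a) applied to that zero vertex. It therefore has exactly one
positive member. Hence the positive hyperplanes of $W$ form a subspace of the dual space, i.e., they are
the hyperplanes containing some subspace $Z_W$. Among the pencils $\Pen(Y,W)$ containing $X$, those with
$Z\subseteq Y$ have one positive member each, and the others have none. So there are $[k-d]$
positive hyperplanes, all containing $Z$, whence $Z\subset Z_W$ and $\dim Z_W=d+1$. Now $\mu(X')=\alpha$
if $Z_W\subseteq X'$, and $\mu(X')=0$ otherwise, as required.
\end{proof}

To finish the proof, let $U$ be the set of points of $V$ of positive weight, and fix a zero vertex $X$.
The $(k+1)$-subspaces $W$ on $X$ cover $V$, and $U\cap W=Z_W$ by Eq.~(\ref{eq-W}). Hence
\begin{equation}\label{eq-U}
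\mu=\frac{\alpha}{q^d}\Big(\one_{U}-\frac{[d]}{[k]}\Big)\quad\text{on all points of }V.
\end{equation}
Every point $P$ of $U$ lies in a zero vertex. Indeed, if $P\not\subset X$ and $W:=X+P$, then
$\dim Z_W=d+1\geq 2$, and any hyperplane of $W$ that contains $P$ but not $Z_W$ is zero.
Now let $P,Q\in U$. Choose a zero vertex on $P$, and a $(k+1)$-subspace $W'$ containing this vertex and $Q$.
By Lemma \ref{lemma-W}, $U\cap W'$ is a subspace, so the line $P+Q$ lies in $U$.
Therefore $U$ is a subspace.

By Eq.~(\ref{eq-U}), the weight of a vertex is a strictly increasing function of the dimension of its
intersection with $U$. By Lemma \ref{lemma-weight}, $C$ is the set of vertices of largest weight, or of
smallest weight if the sign of $\mu$ was changed. This proves Theorem \ref{theo-main}.

\section{The proof of Theorem \ref{theo-CL}}

In view of Result \ref{res-red} and of the known case $q\leq 5$ \cite[Theorem~4.1]{FI}, we assume in this
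section that $k=2$, $n\in\{5,6\}$ and $q\geq 7$. Let $\LL$ be a Cameron-Liebler class with weight function
$\mu$, and put $\theta:=[3]=q^2+q+1$. A subspace $U$ of dimension $d\geq 2$ has $[d][d-1]/(q+1)$ lines,
of which $[d-1]\mu(U)$ belong to $\LL$. Hence
\begin{equation}\label{eq-range}
0\leq\mu(U)\leq\frac{[d]}{q+1}.
\end{equation}

Given a real number $J$, we define, for a subspace $U$ of dimension $d\geq 3$,
\[
z(U):=\mu(U)-[d-2]J,\qquad t(U):=\frac{1}{[d-2]}\binom{z(U)}{2}.
\]
We call $J$ {\bf admissible} if $(q+1)J$ and all $z(U)$ are integers. In this case $t(U)\geq 0$,
with equality exactly when $z(U)\in\{0,1\}$.

\begin{lemma}\label{lemma-sums}
Admissible numbers exist. For each of them the following hold.
\begin{enumerate}
\item[\rm (a)] For every pencil $\Pen(Y,W)$ with $\dim Y\geq 3$,
\begin{equation}\label{eq-sums}
\sum_{U\in\Pen(Y,W)}z(U)=qz(Y)+z(W),\qquad \sum_{U\in\Pen(Y,W)}t(U)=qt(Y)+t(W).
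\end{equation}
\item[\rm (b)] The residue of $\binom{z(S)}{2}$ modulo $q+1$ is the same for all solids $S$.
\item[\rm (c)] Every $5$-subspace $W$ satisfies $\binom{z(W)}{2}\equiv 0\pmod{\theta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Summing $\mu(L)^2=\mu(L)$ over the lines $L$ of a $d$-subspace $U$ gives
\[
q[d-2]\sum_{P\subset U}\mu(P)^2+\mu(U)^2=[d-1]\mu(U).
\]
Equivalently, $\binom{\mu(U)}{2}=[d-2]\nu(U)$ for the weight function
$\nu(P):=q\mu(P)(1-\mu(P))/2$. Thus
\[
t(U)=\nu(U)-J\mu(U)+\tfrac12\big([d-2]J^2+J\big).
\]
The relation (\ref{eq-pencil}) is satisfied by $\mu$, by $\nu$, by the constants, and by
$U\mapsto[\dim U-2]$, since $(q+1)[d-2]=q[d-3]+[d-1]$. This proves Eq.~(\ref{eq-sums}) for every real $J$.

The weight of a solid is the number of lines of $\LL$ in a spread of it, so it is an integer. For a plane
$\pi$, the number $(q+1)\mu(\pi)$ of lines of $\LL$ in $\pi$ is an integer. If $\pi$ lies in a $5$-subspace
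$W$, then $q\mu(\pi)+\mu(W)$ is an integer by Eq.~(\ref{eq-pencil}), so $\mu(\pi)-\mu(W)\in\mathbb{Z}$.
Any two $5$-subspaces share a plane, and hence the weights of all planes are congruent modulo $\mathbb{Z}$.
If $J$ is the weight of a plane, then $z$ is integral on planes and solids, and by Eq.~(\ref{eq-sums})
also on larger subspaces. So this $J$ is admissible.

Now let $J$ be admissible and $w:=(q+1)J$. The number of lines of $\LL$ in any plane is congruent to $w$
modulo $q+1$, and the class induced on a solid $S$ has parameter $z(S)+w$. Result \ref{res-GM} becomes
$\binom{z(S)}{2}+\binom{w}{2}\equiv 0\pmod{q+1}$, which gives (b).
Finally, $(q+1)t$ is integral on planes and solids. By Eq.~(\ref{eq-sums}), it is integral on
$5$-subspaces. As $\theta$ is coprime to $q+1$, we obtain (c).
\end{proof}

Two normalizations are available. Adding an integer $m$ to $J$ subtracts $[d-2]m$ from $z(U)$.
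Replacing $\LL$ by its complement, $\mu$ by $\frac{1}{q+1}-\mu$ and $J$ by $\frac{q^2}{q+1}-J$ turns
every $z(U)$ into $1-z(U)$ and leaves $t$ unchanged.

Call a hyperplane $H$ of $V$ {\bf exceptional} if $z(H)\notin\{0,1\}$.

\begin{lemma}\label{lemma-few}
If, for some admissible $J$, there are fewer than $[n-1]$ exceptional hyperplanes, then $\LL$ is trivial.
\end{lemma}
\begin{proof}
A hyperplane $H$ has $[n-1]$ subspaces of dimension $n-2$, and any other hyperplane contains just one of
them. So $H$ has an $(n-2)$-subspace $Y_H$ lying in no exceptional hyperplane other than, possibly, $H$.
Choose a hyperplane that is not exceptional, and let $Y_0$ be this subspace of it.
Then $qt(Y_0)+t(V)=0$ by Eq.~(\ref{eq-sums}), so $z(Y_0),z(V)\in\{0,1\}$.
Passing to the complement if necessary, we may assume $z(V)=0$.

Let $H$ be exceptional. Put $v:=z(Y_H)$, $B:=[n-4]$ and $D:=q^{n-4}=(q-1)B+1$. Let $j$, $0\leq j\leq q$,
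be the sum of $z$ over the other hyperplanes on $Y_H$. Eq.~(\ref{eq-sums}) gives $z(H)=qv-j$ and
\[
\frac{(qv-j)(qv-j-1)}{qB+1}=\frac{qv(v-1)}{B},\quad\text{i.e.,}\quad
Bj(j+1)=qv\big(v-1+(2j+1-q)B\big).
\]
As $q$ is a prime power coprime to $B$, we have $j\in\{0,q-1,q\}$. Solving for $v$ and discarding the
solutions with $z(H)\in\{0,1\}$, we find in these three cases
\[
z(H)=qD,\qquad z(H)=1-qD,\qquad z(H)=-q(q+1)B-q.
\]
In the last case, the weight of $H$ differs from that of another hyperplane on $Y_H$ by
$q(q+1)B+q+1>[n-2]>[n-1]/(q+1)$, contrary to Eq.~(\ref{eq-range}). In the first two cases
$t(H)=q(q-1)D/2$.

Suppose that two exceptional hyperplanes meet in $Y$. Then $t(Y)\geq(q-1)D$ by Eq.~(\ref{eq-sums}),
that is, $z(Y)(z(Y)-1)\geq 2D(D-1)$. But $|z(Y)-z(Y_0)|\leq[n-2]/(q+1)\leq D+1$ by Eq.~(\ref{eq-range}), so
$z(Y)(z(Y)-1)\leq(D+1)(D+2)$. This is impossible for $D\geq 7$.

Hence there are a hyperplane $H$ and $\sigma\in\{0,1,-1\}$ such that subtracting $\sigma qD$ from $z(H)$
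turns $z$ into a $\{0,1\}$-valued function $z'$ on the hyperplanes. By Eq.~(\ref{eq-sums}), the sum of $z'$
over any pencil is divisible by $q$. So the zeros of $z'$ meet every line of the dual space in $1$ or
$q+1$ elements. They are therefore all the hyperplanes, or all the hyperplanes on a point $P$.

The function $f_H$ has the weight function $\mu_H:=\frac1q\one_H-\frac{1}{q(q+1)}$, for which the weight
of $H$ exceeds that of every other hyperplane by $qD$. So the hyperplane weights of $\mu-\sigma\mu_H$ agree
with $z'$ up to a constant. By Result \ref{res-std}(b), the characteristic function of $\LL$ equals
$c+\sigma f_H-\tau f_P$ with a constant $c$ and $\tau\in\{0,1\}$. If $\tau=\sigma=1$, or if
$\tau=-\sigma=1$ and $P\subset H$, this function has two values differing by $2$, which is impossible.
In all other cases $\LL$ is trivial.
\end{proof}

Let $\eta\in[0,1]$ be the proportion of lines that belong to $\LL$. For a uniformly random $d$-subspace
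$U$, all points are equally likely to lie in $U$, and so are all pairs of distinct points. Hence
$\Var\mu(U)$ is proportional to $[d]([n]-[d])=q^d[d][n-d]$, with a factor independent of $d$.
For $d=2$ the variance is $\eta(1-\eta)$, and thus
\begin{equation}\label{eq-var}
\Var z(U)=\Var\mu(U)=\frac{q^{d-2}[d][n-d]}{(q+1)[n-2]}\,\eta(1-\eta).
\end{equation}

\begin{lemma}\label{lemma-six}
If $n=6$ and $\theta$ is a prime, then $\LL$ is trivial.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma-sums}(c), every hyperplane $H$ has $z(H)\in\{\theta u(H),\theta u(H)+1\}$ for an
integer $u(H)$. Let $H,H'$ be independent random hyperplanes. By Eq.~(\ref{eq-var}), the mean of
$(z(H)-z(H'))^2$ is $2\Var z(H)<q^3/2$. If $u(H)\neq u(H')$, then $|z(H)-z(H')|\geq q(q+1)$.
So this event has probability less than $1/(q+1)$. Hence, for some integer $m$, fewer than
$[6]/(q+1)<[5]$ hyperplanes have $u(H)\neq m$. Replace $J$ by $J+m$ and apply Lemma \ref{lemma-few}.
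\end{proof}

From now on $n=5$, so that the hyperplanes are the solids. The mean weight of a line is
$\eta=(q+1)\mu(V)/[5]$, and that of a plane is $\theta\mu(V)/[5]$. Using $\mu(V)=z(V)+\theta J$,
the identity $\theta^2-[5]=q(q+1)^2$ and Eq.~(\ref{eq-var}), we see that for a random plane $\pi$ the
mean $\bar z$ and the variance of $z(\pi)$ are
\begin{equation}\label{eq-planes}
\bar z=\frac{z(V)+q(q+1)\eta}{\theta},\qquad \Var z(\pi)=q\eta(1-\eta).
\end{equation}

\begin{lemma}\label{lemma-zero}
If $q\in\{7,8\}$ and $z(V)=0$, then $\LL$ is trivial.
\end{lemma}
\begin{proof}
By Eq.~(\ref{eq-planes}), $0\leq\bar z<1$, with $\bar z=0$ only if $\eta=0$. So the mean of
$2t(\pi)=z(\pi)(z(\pi)-1)$ is $q\eta(1-\eta)-\bar z(1-\bar z)<2$. This has two consequences.

First, some plane has $t(\pi)=0$, and then all solids on it have $t(S)=0$ by Eq.~(\ref{eq-sums}). By
Lemma \ref{lemma-sums}(b), every solid satisfies $z(S)(z(S)-1)\equiv 0\pmod{2(q+1)}$.
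For $q=7$ this means $z(S)\equiv 0,1\pmod{16}$, so every exceptional solid has $t(S)\geq 15$.
For $q=8$ it means $z(S)\equiv 0,1\pmod 9$, so every exceptional solid has $t(S)\in\{4,5\}$ or $t(S)\geq 17$.

Second, averaging Eq.~(\ref{eq-sums}) over all planes shows that the mean of $t(S)$ is less than
$q/(q+1)$. Hence
\begin{equation}\label{eq-total}
\sum_S t(S)<\frac{q[5]}{q+1}<q[4].
\end{equation}

Suppose that $q=8$ and $t(S)\in\{4,5\}$ for some solid $S$. Every other solid contains exactly one of the
$[4]$ planes of $S$. By Eq.~(\ref{eq-total}), there is a plane $\pi\subset S$ such that the sum of $t$ over the
other solids on $\pi$ is less than $8$, and so equals $0$, $4$ or $5$. The sum over all solids on $\pi$ is
$8t(\pi)$. Therefore $t(\pi)=1$, two solids on $\pi$ have $t=4$, i.e., $z\in\{9,-8\}$, and the other seven
have $z\in\{0,1\}$. The sum of $z$ over these nine solids lies in one of the intervals from $-16$ to $-9$,
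from $1$ to $8$, or from $18$ to $25$. But it equals $8z(\pi)\in\{-8,16\}$, a contradiction.

Thus $t(S)>q$ for every exceptional solid. By Eq.~(\ref{eq-total}), there are fewer than $[4]$ of them,
and Lemma \ref{lemma-few} applies.
\end{proof}

\begin{lemma}\label{lemma-19}
If $q=7$, then $z(V)\neq 19$.
\end{lemma}
\begin{proof}
Suppose that $z(V)=19$, so that $t(V)=3$. For a plane $\pi$ with $v:=z(\pi)$, Eq.~(\ref{eq-sums}) becomes
\begin{equation}\label{eq-seven}
\sum_{S\supset\pi}z(S)=7v+19,\qquad \sum_{S\supset\pi}\binom{z(S)}{2}=56\binom{v}{2}+24.
\end{equation}
By Eq.~(\ref{eq-planes}), $\frac13\leq\bar z\leq\frac43$, and the mean of $(v-1)^2$ is at most
$\frac74+\frac49<4$. So some plane $\pi_0$ has $v\in\{0,1,2\}$. For this plane, the second sum in
Eq.~(\ref{eq-seven}) is $24$ or $80$. Its eight terms are congruent modulo $8$ by
Lemma \ref{lemma-sums}(b), and the least of them is $0$, $1$, $3$, $6$ or $10$. The next triangular numbers
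in these residue classes are $120$, $105$, $91$, $78$ and $66$, which are too large to occur.
So the eight terms are all $3$ or all $10$. In the latter case $v=2$ and $z(S)\in\{5,-4\}$, but eight such
numbers do not add up to $33$. Hence $v\in\{0,1\}$ and $z(S)\in\{3,-2\}$, and the first sum forces $v=0$,
with seven values $3$ and one value $-2$.

The solids on $\pi_0$ have weights $8J+3$ and $8J-2$, so $2\leq 8J\leq 47$ by Eq.~(\ref{eq-range}).
By Eq.~(\ref{eq-range}) again, every plane has $-5\leq v\leq 6$.
By Lemma \ref{lemma-sums}(b), every solid has $z(S)\equiv 3,-2\pmod{16}$. The number
$s(S):=\frac18\big(\binom{z(S)}{2}-3\big)$ is then given by
\[
\begin{array}{c|cccccc}
z(S)&3,\,-2&14,\,-13&19,\,-18&30,\,-29&35,\,-34&\text{other}\\ \hline
s(S)&0&11&21&54&74&\geq 129
\end{array}
\]
and, for every plane $\pi$,
\[
\sum_{S\supset\pi}s(S)=7\binom v2\in\{0,7,21,42,70,105\}.
\]
If terms $11$, $54$ or $74$ occur in this sum, then they add up to a multiple of $7$, which can only be
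$7\cdot 11=77$ or $54+4\cdot 11=98$. The remainder $28$ or $7$ is not a multiple of $21$.
Therefore $z(S)\in\{3,-2,19,-18\}$ for all solids.

Among the solids on a plane $\pi$, let $g$ have $z=19$, let $h$ have $z=-18$, and let $j$ have
$z\in\{-2,19\}$. Then $g+h=\frac13\binom v2$ and $7v+19=24-5j+21(g-h)$. The second equation implies that
\[
j=1,\ v=3(g-h)\qquad\text{or}\qquad j=8,\ v=3(g-h)-5.
\]
If $g+h\geq 2$, then $(v,g+h)$ is one of $(4,2)$, $(-3,2)$, $(6,5)$, $(-5,5)$. Accordingly $g-h$ equals
$3$, $-1$, $2$, $0$, which has the wrong parity each time. So $g+h\leq 1$. As any two solids share a plane,
at most one solid has $z\in\{19,-18\}$. If $g+h=0$, then $v\in\{0,1\}$, and so $j=1$.

Choose a line $L$ that lies in no solid with $z\in\{19,-18\}$. The solids on $L$ are the points of a
projective plane whose lines are the pencils $\Pen(\pi,V)$ with $\pi\supset L$. Each of these pencils contains
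exactly one solid with $z=-2$. But no point set of a projective plane meets every line exactly once.
\end{proof}

We can now complete the proof of Theorem \ref{theo-CL}. Let $n=5$ and $q\in\{7,8\}$. By
Lemma \ref{lemma-sums}(c),
\[
z(V)\equiv 0,1\pmod{73}\ \text{ if }q=8,\qquad z(V)\equiv 0,1,19,-18\pmod{57}\ \text{ if }q=7.
\]
After passing to the complement if necessary and adding an integer to $J$, we have either $z(V)=0$, or $q=7$
and $z(V)=19$. By Lemmas \ref{lemma-zero} and \ref{lemma-19}, $\LL$ is trivial. Result \ref{res-red} with $m=5$
now gives (a). Lemma \ref{lemma-six} and Result \ref{res-red} with $m=6$ give (b).

\end{document}
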